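# What a 3G Network Can Guarantee Its Scientific Communities

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A third-generation (3G) gravitational-wave network needs the support of many scientific communities, and each will ask what it can count on. The GWIC report on synergies with those communities[^1] recommends making the case for a network. It rests the case for three widely separated observatories on rapid measurements of sky position and distance. It does not establish whether three are enough, what they must contain, or how far apart they must be. We answer these questions exactly for worst-case sensitivity to short signals, and derive the consequences for distance measurement.

Siting studies have mainly compared or numerically optimized sky-averaged figures of merit,[^2] and recent studies of the Einstein Telescope (ET) and Cosmic Explorer (CE) evaluate candidate configurations.[^3][^4] Particular networks are known to lose a polarization in some directions.[^5] The closest exact results are Boyle's:[^6] five identical L-shaped interferometers can be equally sensitive to all directions and polarizations, and four cannot. This leaves open what fewer instruments, or fewer sites, can achieve.

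Let $\eta$ be the worst-case squared signal-to-noise ratio (SNR) over directions and polarizations, divided by its mean. Count an L as one *channel* and a triangle as two. Our main result is the following table. Each entry is a global maximum over locations, orientations and relative sensitivities, and each is attained.

| Network | Largest $\eta$ |
|---|---|
| At most three channels (three Ls, or a triangle and an L) | $0$ |
| Two sites, any number of interferometers | $0.337\ldots$ |
| Four channels, any number of sites | $1/2$ |
| Three sites, five channels | $5/7$ |
| Three equilateral triangles | $5/6$ |
| Three sites, six channels | $1$ |

We also determine:

- the least possible worst-case distance variance of a four-channel network, as a function of binary inclination;
- the least number of channels giving equal sensitivity to the two polarizations in every direction, which is four, one fewer than in Boyle's network;
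- all isotropic three-site networks, and the best guarantee available within a geographic cap of any radius.

To our knowledge these sharp bounds are new. Chapter 2 turns the communities' needs into two figures of merit. Chapter 3 proves the bounds and draws recommendations, which Chapter 4 collects. We do not revisit the GWIC report's advice on outreach.

## 2. Constituencies & Their Requirements

**The Ground-based Detector Community** – We use the standard short-signal model. Arms are horizontal and short compared with the wavelength. The Earth is spherical and does not turn appreciably during the signal. Noise is stationary, Gaussian and independent between interferometers. Noise curves and distances between sites are arbitrary.

Let $V$ be the five-dimensional space of real symmetric traceless $3\times3$ matrices, with $\langle A,B\rangle=\operatorname{tr}AB$. For a unit vector $n$, let $T_n=\{A\in V:An=0\}$. If $p,q,n$ are orthonormal, this plane has the orthonormal basis

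$$e^+_{pq}=\frac{pp-qq}{\sqrt2},\qquad e^\times_{pq}=\frac{pq+qp}{\sqrt2},$$

where juxtaposition denotes the outer product. Define

$$M=\{e\in V:\ |e|=1,\ \det e=0\}.$$

Every $e\in M$ has eigenvalues $\pm1/\sqrt2$ and $0$, so it equals $e^+_{pq}$ in some frame. We call its null vector $n$ its *axis*.

The set $M$ describes both waves and detectors. A linearly polarized wave travelling along $n$ is $\sqrt2\,h(t)e$ with $e\in M\cap T_n$. An interferometer with opening angle $\zeta$, at a site with vertical $a$, records $\sin\zeta\,\langle d,e\rangle h$ for some $d\in M\cap T_a$. Turning it through an angle turns $d$ through twice that angle in $T_a$. The squared network SNR is therefore

$$Q(e)=\sum_iw_i\langle d_i,e\rangle^2=\langle e,Se\rangle,\qquad S=\sum_iw_i\,d_i\otimes d_i .$$

The *weight* $w_i$ is the squared SNR of interferometer $i$ for an optimally oriented wave. Put $W=\sum_iw_i=\operatorname{tr}S$. Weights refer to a fixed waveform. Our bounds hold for every waveform, and our constructions work for all waveforms at once when the noise curves are proportional.

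One site contributes a positive semidefinite operator on $T_a$. Its rank, at most two, is the site's number of channels. Diagonalizing it replaces the site by one L or by two Ls at $45^\circ$. An equilateral triangle of identical interferometers contributes a multiple of the projector onto $T_a$.

**Transient Astronomy and Nuclear Physics Communities** – A rare nearby event can arrive from any direction with any orientation. Rotations act irreducibly on $V$, so the rotational average of $e\otimes e$ is $I/5$, and the mean of $Q$ on $M$ is $W/5$ for every geometry. Define

$$\mu=\min_MQ,\qquad \eta=5\mu/W\in[0,1].$$

Guaranteeing a squared SNR of $\mu$ thus requires total weight $5\mu/\eta$.

**Cosmology and Fundamental Gravity Communities** – These communities need both polarizations. Let $G(n)$ be the $2\times2$ matrix of $Q$ on $T_n$, with eigenvalues $\lambda_-\le\lambda_+$. The *alignment factor*[^5] is $\sqrt{\lambda_-/\lambda_+}$.

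The same matrix governs distance errors, as Cutler and Flanagan showed.[^7] We derive the form we need. Take the dominant mode of a circular, nonprecessing binary with known sky position, arrival time and intrinsic parameters. Let $D$ be its distance and $\iota$ its inclination, put $v=|\cos\iota|<1$, and compute the weights at unit distance.

The signal is linear in a real $2\times2$ amplitude matrix $X$, whose rows label polarizations and whose columns label the two phase quadratures. The columns are estimated independently, each with covariance $G^{-1}$. The singular values of $X$ are $s_1=(1+v^2)/(2D)$ and $s_2=v/D$, so $1/D=s_1+\sqrt{s_1^2-s_2^2}$. In bases that make $X$ diagonal,

$$\delta(1/D)=\frac{2(\delta X_{11}-v\,\delta X_{22})}{1-v^2}.$$

The Fisher variance is therefore

$$\operatorname{Var}(\ln D)=\frac{4D^2}{(1-v^2)^2}\left[(G^{-1})_{11}+v^2(G^{-1})_{22}\right].\tag{1}$$

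The maximum of the bracket over polarization angle is $1/\lambda_-+v^2/\lambda_+$. Dividing by its value for the isotropic network $S=WI/5$ gives the worst-case *distance penalty*

$$\Pi(v)=\frac{W}{5(1+v^2)}\sup_n\left(\frac1{\lambda_-}+\frac{v^2}{\lambda_+}\right),\tag{2}$$

taken to be infinite if $\mu=0$. Increasing $v$ shifts weight to the smaller reciprocal, so $\Pi$ is nonincreasing. Also $\Pi(0)=1/\eta$. Each entry of the table is thus also a sharp statement about distances.

**An Identity Common to Waves and Detectors** – Fix an orthonormal frame $x,y,z$ and the orthonormal basis

$$f_0=\frac{2zz-xx-yy}{\sqrt6},\quad f_1=e^+_{xy},\quad f_2=e^\times_{xy},\quad f_3=e^\times_{xz},\quad f_4=e^\times_{yz}.$$

All but $f_0$ lie in $M$. Write $Q_j=Q(f_j)$, so that $\sum_jQ_j=W$. Let $P_0$, $P_2$ and $P_1$ project onto the spans of $\{f_0\}$, $\{f_1,f_2\}$ and $\{f_3,f_4\}$ respectively.

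**Lemma.** *If $e\in M$ has axis $n$, and $t=|P_0e|^2=\frac32e_{zz}^2$, then*

$$e_{xy}^2-e_{xx}e_{yy}=\tfrac12n_z^2,\tag{3}$$

$$|P_2e|^2=n_z^2+\tfrac13t,\qquad |P_1e|^2=1-n_z^2-\tfrac43t,\tag{4}$$

$$4|P_2e|^2+|P_1e|^2=1+3n_z^2.\tag{5}$$

*Proof.* The adjugate of $e$ is $-nn/2$, and its $zz$ entry gives (3). Since $e_{xx}+e_{yy}=-e_{zz}$,

$$|P_2e|^2=\tfrac12(e_{xx}-e_{yy})^2+2e_{xy}^2=\tfrac12e_{zz}^2+n_z^2.$$

The rest follows from $|e|=1$. ∎

For $p=(\cos\varphi,\sin\varphi,0)$, we also record the basis of $T_{z\times p}$:

$$e^+_{pz}=-\tfrac{\sqrt3}2f_0+\tfrac12(\cos2\varphi\,f_1+\sin2\varphi\,f_2),\qquad e^\times_{pz}=\cos\varphi\,f_3+\sin\varphi\,f_4.\tag{6}$$

Denote the values of $Q$ on these two tensors by $g_+(\varphi)$ and $g_\times(\varphi)$.

## 3. Meeting the Requirements of Constituencies & Communities

Planners must choose the number of channels, their division among sites, and the geography. We take these in turn. The upper bounds come from averaging over well-chosen test waves, a form of the duality familiar in optimal experimental design.[^8]

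**Choosing the Number of Channels** – ET, built as a triangle or as two Ls, together with one CE has three channels. A fourth changes what can be promised.

**Theorem 1.**

*(a) Every network with at most three channels has zero response to some linearly polarized wave. Hence $\eta=0$ and $\Pi=\infty$.*

*(b) Among four-channel networks the maximum of $\eta$ is $1/2$, and*

$$\min\Pi(v)=\begin{cases}2,&0\le v\le\frac12,\\[4pt]\dfrac{2(2+v)^2}{5(1+v^2)},&\frac12\le v<1.\end{cases}$$

*These values are attained by an equilateral triangle and two Ls at mutually perpendicular verticals.*

*(c) For suitable weights this network has both $\eta=1/2$ and alignment factor $1$ in every direction.*

*Proof.* (a) The kernel of $S$ contains a plane. The determinant is continuous and odd on the unit circle of that plane, so it vanishes at some $e$. Then $e\in M$ and $Q(e)=0$.

(b) *The bound.* We may assume $\mu>0$. Choose a nonzero $k\in\ker S$ and work in its eigenframe, with an eigenvalue of largest modulus along $z$. After scaling,

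$$k=\sqrt3f_0+\xi f_1,\qquad|\xi|\le1.$$

Adding $k/2$ to the first tensor in (6) does not change its value of $Q$. Hence

$$g_+(\varphi)=\tfrac14Q\big((\xi+\cos2\varphi)f_1+\sin2\varphi\,f_2\big).$$

In particular,

$$g_+(0)=\tfrac14(1+\xi)^2Q_1,\qquad g_+(\tfrac\pi2)=\tfrac14(1-\xi)^2Q_1,$$

$$g_+(\tfrac\pi4)+g_+(\tfrac{3\pi}4)=\tfrac12(\xi^2Q_1+Q_2).$$

Since $\mu>0$, we have $|\xi|<1$. Let a bar denote the average over these four angles. The inequalities between the arithmetic, geometric and harmonic means give

$$\overline{1/g_+}\ \ge\ \frac{2}{(1-\xi^2)Q_1}+\frac{2}{\xi^2Q_1+Q_2}\ \ge\ \frac8{Q_1+Q_2}.$$

Also $\overline{g_\times}=(Q_3+Q_4)/2$, so $\overline{1/g_\times}\ge2/(Q_3+Q_4)$. At one of the four angles, therefore,

$$\frac1{g_+}+\frac{v^2}{g_\times}\ \ge\ \frac8{Q_1+Q_2}+\frac{2v^2}{Q_3+Q_4}\ \ge\ \frac{2(2+v)^2}{W}.$$

The last step uses Cauchy–Schwarz and $Q_1+\dots+Q_4\le W$.

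A positive definite matrix satisfies $(G^{-1})_{jj}\ge1/G_{jj}$. Equations (1) and (2) then give

$$\Pi(v)\ge\frac{2(2+v)^2}{5(1+v^2)}.$$

At $v=1/2$ the right side is $2$. Since $\Pi$ is nonincreasing, $\Pi(v)\ge2$ for all $v\le1/2$. In particular $\eta=1/\Pi(0)\le1/2$.

*Attainment.* Put an equilateral triangle at vertical $z$, the L with tensor $f_3$ at $y$, and an equal L with tensor $f_4$ at $x$. Then $S=w_2P_2+w_1P_1$. With $\nu=\max(v,1/2)$, choose

$$w_2=\frac W{2+\nu},\qquad w_1=\frac{\nu w_2}2.$$

The trace is $W$, and $w_2/4\le w_1\le w_2$. Since $S\ge\frac{w_2}4(4P_2+P_1)$, identity (5) gives $\lambda_-\ge w_2/4$ in every direction. Every plane $T_n$ contains a unit tensor orthogonal to $f_0$, so $\lambda_+\ge w_1$. Thus

$$\frac1{\lambda_-}+\frac{v^2}{\lambda_+}\le\frac{2+\nu}W\left(4+\frac{2v^2}\nu\right),$$

which matches the lower bound in both ranges of $v$.

(c) Take $w_2=4w_1$. By (5), $G(n)=w_1(1+3n_z^2)I$ for every $n$, and $W=10w_1$. ∎

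In (c), the arms of each L lie at $45^\circ$ to the great circle leading to the triangle. Each L needs only half the amplitude sensitivity of a triangle channel.

Ebersold, Regimbau and Christensen[^3] optimize the sky-averaged alignment factor of two ET Ls and one CE, with sites and noise curves fixed, and obtain $0.68$. Part (a) shows that no choice of sites, orientations or noise curves lets such a network measure both polarizations everywhere. Part (c) shows that with one more channel, and freedom to choose sites and weights, their figure of merit reaches its absolute maximum.

The defect in (a) also affects nearby directions. Suppose $Se=0$, and rotate $e$ into $e'$ through an angle $\delta\le\pi/2$ about a vector $p$ perpendicular to its axis. The tensors $e^+_{pq}$ and $e^\times_{pq}$ have overlaps $(1+\cos^2\delta)/2$ and $\cos\delta$ with their rotated copies, and the cross overlaps vanish. So $\langle e',e\rangle\ge\cos\delta$, and

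$$\lambda_-\le Q(e')\le W\sin^2\delta$$

at angular distance $\delta$ from the blind direction. The average of the Fisher variance (1) over sky position and polarization angle therefore diverges for every three-channel network. The badly affected region can nevertheless be small, and priors keep actual posterior widths finite.

**Recommendation**: A promise of polarization and distance measurements for short signals over the whole sky should be backed by at least four simultaneously operating channels.

**Dividing the Channels among Sites** – Sharing sites saves infrastructure, but it restricts the available tensors. One site has $\eta=0$ by Theorem 1.

**Theorem 2.**

*(a) Two sites with verticals $a_1,a_2$ and $C=|a_1\cdot a_2|$ satisfy*

$$\eta\le\frac{5C^2(1-C)}{2(C^2-2C+2)}.\tag{7}$$

*The maximum over all two-site networks is the value of (7) at the root $C_*=0.704\ldots$ of $C^3=4(1-C)^2$. It equals $0.337\ldots$, at a separation of about $45.2^\circ$.*

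*(b) For three sites with five channels, the maximum of $\eta$ is $5/7$.*

*(c) For three equilateral triangles, the maximum is $5/6$.*

*(d) A three-site network has $\eta=1$ if and only if its verticals $x,y,z$ are mutually perpendicular and the site at $z$ contributes*

$$\frac W5\left(e^\times_{xy}\otimes e^\times_{xy}+\tfrac23\,e^+_{xy}\otimes e^+_{xy}\right),$$

*and cyclically for the other two sites.*

*Proof.* (a) Reversing a vertical does not change its plane, so take $a_\pm=(\pm s,0,c)$ with $c^2-s^2=C$. Put $p_\pm=(c,0,\mp s)$. The site planes have bases $d^+_\pm=e^+_{p_\pm y}$ and $d^\times_\pm=e^\times_{p_\pm y}$. Let

$$W_+=\sum_iw_i\langle d_i,d^+\rangle^2,\qquad W_\times=\sum_iw_i\langle d_i,d^\times\rangle^2,$$

where each detector uses the basis at its own site. Then $W=W_++W_\times$. Since $d^\times_\pm\perp e^+_{xz}$ and $d^+_\pm\perp e^\times_{yz}$,

$$\mu\le Q(e^+_{xz})=\tfrac14C^2W_+,\qquad \mu\le Q(e^\times_{yz})=\tfrac12(1-C)W_\times.$$

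If $C$ is $0$ or $1$, then $\mu=0$. Otherwise

$$W/\mu\ge4/C^2+2/(1-C),$$

which is (7). The right side is strictly convex, and its derivative vanishes where $C^3=4(1-C)^2$. Checking signs at the endpoints gives $0.7<C_*<0.705$.

For attainment, set $C=C_*$. At each site give $d^+$ the weight $2/C^2$ and $d^\times$ the weight $1/(1-C)$. Put $\kappa=(3-C)/(2C)$. Eliminating $e_{zz}$ gives

$$\tfrac12Q(e)=(e_{xx}-\kappa e_{yy})^2+\frac{1-C^2}{C^2}e_{xz}^2+\frac{1+C}{1-C}e_{xy}^2+e_{yz}^2,$$

and hence

$$\tfrac12\big(Q(e)-|e|^2\big)=(\kappa^2-1)e_{yy}^2+(C^{-2}-2)e_{xz}^2+\Big(\frac{2C}{1-C}-\frac3C\Big)e_{xy}^2+\frac3C\,(e_{xy}^2-e_{xx}e_{yy}).$$

For $0.7<C<0.705$ we have $\kappa>1$, $C^2<1/2$ and $2C^2+3C>3$, so the first three coefficients are positive. The last term is nonnegative on $M$ by (3). Thus $\mu\ge1$, and (7) is attained.

(b) One site has a single channel $d_*$. Choose $z$ perpendicular to the other two verticals, and an orthonormal basis $e_1,e_2$ of $T_z$ with $e_1\perp d_*$. Then

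$$7\mu\le4Q(e_1)+Q(e_2)+Q_3+Q_4.$$

A channel $d$ at either of the other two sites contributes to the right side, per unit weight, at most $4|P_2d|^2+|P_1d|^2$. This equals $1$ by (5), because the axis of $d$ is perpendicular to $z$. The channel $d_*$ contributes at most $|d_*|^2=1$. So $7\mu\le W$.

For attainment, use verticals $x,y,z$. Give weight $1$ to each of $e^\times_{xy},e^\times_{xz},e^\times_{yz}$, and weight $2$ to each of $e^+_{xy},e^+_{xz}$. The last two have inner product $1/2$, so $S$ has eigenvalues $3$ and $1$ on the diagonal matrices. Hence $S\ge I$ and $W=7$.

(c) The triangle at $a$ contributes $w_aR_a$, where $R_a$ projects onto $T_a$, so $W=2\sum_aw_a$. By (4), a tensor $e\in M$ with axis $n$ has

$$|R_ae|^2=(n\cdot a)^2+\tfrac12(a\cdot ea)^2.$$

For each pair of sites $i,j$, choose $e_{ij}\in M$ with axis $n_{ij}$ perpendicular to both verticals and with an eigenvector bisecting them. At those two sites, $|Re_{ij}|^2=(a_i\cdot a_j)^2/4$.

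Consider site 3 and put $r^2=1-(n_{12}\cdot a_3)^2$. Then $|a_3\cdot e_{12}a_3|\le r^2/\sqrt2$, and both $|a_1\cdot a_3|$ and $|a_2\cdot a_3|$ are at most $r$. Therefore

$$\sum_{i<j}|R_{a_3}e_{ij}|^2\le1-r^2+\tfrac14r^4+\tfrac12r^2\le1.$$

The same holds at the other sites, so $3\mu\le\sum_aw_a=W/2$. Equality is attained by $S=R_x+R_y+R_z$, whose eigenvalues are $1,1,1,\frac32,\frac32$.

(d) If $\eta=1$, the quadratic form $Q(e)-\frac W5|e|^2$ vanishes on $M$. In any frame, the plane of diagonal traceless matrices contains three distinct lines spanned by elements of $M$. A quadratic form on a plane that vanishes on three such lines is zero. Every element of $V$ is diagonal in some frame, so $S=WI/5$.

Put $b=a_1\cdot a_2$ and

$$k=a_1a_2+a_2a_1-\tfrac23b\,I_3.$$

This tensor is orthogonal to $T_{a_1}$ and $T_{a_2}$. Hence $\frac W5k=Sk\in T_{a_3}$, and $\det k=0$. The eigenvalues of $k$ are $b/3\pm1$ and $-2b/3$, so $b=0$. The same argument applies to each pair.

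Call the verticals $x,y,z$. Only the site at $z$ responds to $e^\times_{xy}$, so this tensor is an eigenvector of that site's operator, with eigenvalue $W/5$. The other eigenvector is $e^+_{xy}$. The tensors $e^+_{xy},e^+_{yz},e^+_{zx}$ span three lines at $60^\circ$ in the diagonal plane. Their projectors are linearly independent and sum to $3/2$ times the identity of that plane. Each must therefore have weight $\frac23\cdot\frac W5$. Conversely, these weights give $S=WI/5$. ∎

Each site in (d) can be built from two identical Ls with tensors $\sqrt{3/5}\,e^\times\pm\sqrt{2/5}\,e^+$. Their relative azimuth is $\arccos\sqrt{3/5}\approx39.2^\circ$. The same mixing angle appears in Boyle's construction on five or more sites.[^6]

The required geography is nearly available on land. The points $(40^\circ\mathrm N,9^\circ\mathrm E)$, $(35^\circ\mathrm N,135^\circ\mathrm E)$ and $(32^\circ\mathrm N,110^\circ\mathrm W)$, in Sardinia, Honshu and Arizona, are mutually perpendicular to within $1.5^\circ$. We make no claim about their suitability for construction.

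By contrast, (7) gives $\eta<0.14$ for any two sites between $70^\circ$ and $110^\circ$ apart, whatever is built there. The two-site optimum is close to the separation of about $40^\circ$ that de Souza and Sturani found numerically to be mildly favorable for average distance errors with two triangles.[^9]

**Recommendation**: A three-observatory plan should state how many of its sites have two channels. With none, one, two or three such sites, the best possible guarantees are $0$, $1/2$, $5/7$ and $1$.

**Choosing the Geography** – It remains to quantify wide separation. For three sites, a standard figure of merit for timing localization is the area of the plane triangle that they span.[^2] Let $\mathcal A$ be this area as a fraction of the largest possible on Earth.

**Theorem 3.**

*(a) Among all networks confined to a spherical cap of angular radius $\alpha\le90^\circ$, the maximum of $\eta$ is*

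$$\min\left\{\frac52\sin^2\alpha,\ \frac{4+15\sin^2\alpha}{14},\ 1\right\}.$$

*Five identical Ls attain it.*

*(b) Every three-site network satisfies $\eta\le2-\frac32\mathcal A$. Equality is attained at $\mathcal A=2/3$ and at $\mathcal A=1$.*

*Proof.* (a) Center the cap on $z$ and put $\sigma=\sin^2\alpha$. Averaging over $\varphi$ in (6) gives

$$\mu\le\overline{g_+}=\operatorname{tr}S\big(\tfrac34P_0+\tfrac18P_2\big),\qquad\mu\le\overline{g_\times}=\tfrac12\operatorname{tr}SP_1.$$

Apply (4) to a channel with vertical $a$. Per unit weight, it contributes at most $\sigma/2$ to $\overline{g_\times}$. In its contribution to $16\overline{g_+}+19\overline{g_\times}$ the terms in $t$ cancel, leaving $2+\frac{15}2(1-a_z^2)$. Hence

$$\mu\le\tfrac12W\sigma,\qquad35\mu\le W\big(2+\tfrac{15}2\sigma\big).$$

Together with $\eta\le1$, this proves the bound.

For attainment we use Boyle's fivefold arrangement with a different latitude and azimuth. Place an L at colatitude $\alpha$. Its azimuth can be chosen to give any $t\in[0,3\sigma^2/4]$. Take its five rotations about $z$ by multiples of $72^\circ$. The sum removes all nonconstant azimuthal harmonics of $d\otimes d$, since these have order at most four. By (4),

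$$S/W=tP_0+\tfrac12\big(\sigma-\tfrac43t\big)P_1+\tfrac12\big(1-\sigma+\tfrac13t\big)P_2.$$

If $\sigma\le1/5$, take $t=0$. Then $S/W\ge\frac\sigma2(P_1+4P_2)$, and (5) gives $\eta\ge5\sigma/2$.

If $1/5\le\sigma\le2/3$, take $t=3(5\sigma-1)/35$. This is admissible because $35\sigma^2-20\sigma+4>0$. Then

$$S/W=\frac{4+15\sigma}{70}\,I+\frac{2-3\sigma}{14}\,(3P_2-P_0).$$

By (4), the quadratic form of $3P_2-P_0$ equals $3n_z^2\ge0$ on $M$. So $\eta\ge(4+15\sigma)/14$.

For larger caps, use the network with $\sigma=2/3$, which is Boyle's.

(b) Take $z$ normal to the plane of the three sites, so that they share a colatitude $\alpha$. The largest triangle inscribed in their circle is equilateral, so $\mathcal A\le\sin^2\alpha$. Applying (5) to every channel gives

$$10\mu\le4Q_1+4Q_2+Q_3+Q_4=W(4-3\sin^2\alpha)\le W(4-3\mathcal A).$$

The network of Theorem 2(d) has $\mathcal A=2/3$ and $\eta=1$.

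For $\mathcal A=1$, put three sites $120^\circ$ apart on the equator. At each, let $p$ be tangent to the equator, and give $e^+_{pz}$ and $e^\times_{pz}$ the weights $8/3$ and $2/3$. By (6), $S=6P_0+P_1+P_2\ge I$ and $W=10$. Hence $\eta=1/2$. ∎

Thus $\eta=1/2$ requires a cap radius of at least $\arctan\frac12\approx26.6^\circ$, and isotropy requires $\arctan\sqrt2\approx54.7^\circ$, however many instruments are built. With three sites, maximizing the triangulation area forfeits at least half of the guarantee.

**Recommendation**: Three-site plans that give priority to worst-case performance should aim for mutual separations near $90^\circ$. This permits isotropy and retains two thirds of the largest triangulation area.

**Communicating the Scope of the Guarantees** – The bounds on $\eta$ are stable under small corrections to the model. Suppose each interferometer's true normalized response differs from $\langle d_i,e\rangle$ by at most $\varepsilon$ throughout the signal band. By the triangle inequality the SNR changes by at most $\varepsilon\sqrt W$. With $W$ kept as the reference, $\sqrt\eta$ changes by at most $\sqrt5\,\varepsilon$.

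An arm with light travel time $\tau$ averages the wave over delays of at most $\tau$ about the midpoint of the round trip. At frequency $f$ this contributes at most $2\pi f\tau/\sin\zeta$ to $\varepsilon$. The Earth's rotation at rate $\Omega$, treated adiabatically, contributes at most $\Omega T$ for a signal of duration $T$. For three 40 km Ls and a one-minute signal below 50 Hz, this gives $\varepsilon<0.047$ and hence $\eta<0.012$.

The results have the following limits.

- Hour-long inspirals and kilohertz signals can evade the bounds. Higher modes and precession can supply distance information that (1) omits.
- The theorems do not rank networks by event counts, stochastic-background sensitivity or cost. Improving an instrument never lowers $\mu$, although it may lower $\eta$.
- Only operating instruments count. By (7), a perpendicular triple has $\eta=0$ while one site is down.
- We have not determined the optimum for five channels on four sites, or the exact trade-off for $2/3<\mathcal A<1$.

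**Recommendation**: Projects should report $\mu$ and $\eta$ alongside population averages, for the full network and for each single-site outage.

## 4. Summary of Recommendations

- **Recommendation**: Back any whole-sky promise of polarization and distance measurements for short signals with at least four operating channels. Three always miss some wave, while four can balance the two polarizations everywhere (Theorem 1).
- **Recommendation**: State how many of three observatories have two channels. The best guarantees are successively $0$, $1/2$, $5/7$ and $1$, and two observatories cannot exceed $0.338$ (Theorems 1 and 2).
- **Recommendation**: For worst-case performance, place three observatories about $90^\circ$ from one another. Perpendicular verticals are the only three-site geometry that permits isotropy (Theorems 2 and 3).
- **Recommendation**: Report worst-case figures, including outages, alongside population averages.

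[^1]: M. Punturo, D. Reitze, D. Shoemaker et al., report of the GWIC 3G Synergies with Scientific Communities Subcommittee, arXiv:2111.06988.

[^2]: P. Raffai et al., "Optimal Networks of Future Gravitational-Wave Telescopes", arXiv:1301.3939, which uses the triangle area as its localization metric. See also B. F. Schutz, arXiv:1102.5421, and Y.-M. Hu et al., arXiv:1409.2875.

[^3]: M. Ebersold, T. Regimbau and N. Christensen, "So Happy Together: Einstein Telescope and Cosmic Explorer can search for both compact binary and stochastic background signals", arXiv:2611.36046, Table II.

[^4]: G. Bruno, A. Oswald and F. De Lillo, arXiv:2610.17446; A. Buonanno et al., "The Science Chapter of the Einstein Telescope Geometry Comparison Report", arXiv:2611.30570.

[^5]: S. Klimenko et al., "Constraint Likelihood analysis for a network of gravitational wave detectors", arXiv:gr-qc/0508068; M. Rakhmanov, "Rank deficiency and Tikhonov regularization in the inverse problem for gravitational-wave bursts", arXiv:gr-qc/0604005. We use the amplitude convention for the alignment factor.

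[^6]: L. Boyle, "Perfect porcupines: ideal networks for low frequency gravitational wave astronomy", arXiv:1003.4946, and "The general theory of porcupines, perfect and imperfect", arXiv:1008.4997. The second paper also contains the operator description of a network and its rotational average.

[^7]: C. Cutler and É. E. Flanagan, Phys. Rev. D 49, 2658 (1994).

[^8]: F. Pukelsheim, *Optimal Design of Experiments*, Wiley (1993).

[^9]: J. M. S. de Souza and R. Sturani, arXiv:2302.07749, Section III C.
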